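\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Weil-\'etale cohomology and the weak Leopoldt conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak Leopoldt conjecture for all varieties over number fields is equivalent to the independence of $\ell$, in large twists, of the $\ell$-adic Betti numbers of arithmetic schemes. It follows that finite generation of Weil-\'etale cohomology implies the weak Leopoldt conjecture at every prime, and forces the predicted ranks at all but finitely many negative integers. In the same way, Bass's finite generation conjecture implies Beilinson's formula for the ranks of $K$-groups in all large degrees.
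\end{abstract}

\maketitle

\footnotetext{\emph{2020 Mathematics subject classification}: 14F20 (primary), 11R23, 14G10, 19F27 (secondary). \emph{Keywords}: Weil-\'etale cohomology, weak Leopoldt conjecture, independence of $\ell$, Bass conjecture.}

\section{Introduction}

Lichtenbaum's conjecture \cite{Lichtenbaum} on a scheme $Y$ of finite type over $\Z$ has two parts. The first is that there are finitely generated groups $H^i_{Wc}(Y,\Z)$ refining \'etale cohomology with compact support. The second is that these groups describe the zeta function at $s=0$, beginning with
\begin{equation}\label{order}
\ord_{s=0}\zeta_Y(s)=\sum_i(-1)^i\,i\cdot\rank H^i_{Wc}(Y,\Z).
\end{equation}
Replacing $Y$ by $Y\times\A^n$ gives the statement at $s=-n$. For totally imaginary number rings, Morin \cite{Morin} constructed complexes of \'etale sheaves with the expected cohomology. Clausen \cite{Clausen} has recently given a refinement of the Weil group without the unwanted higher cohomology found by Flach \cite{Flach}.

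In higher dimension the situation depends on the characteristic. For smooth projective varieties over a finite field, finite generation implies the formulas for the zeta function (see \cite{Geisser} and \cite{Kahn}). In characteristic zero, the formalism of \cite{Morin2} and \cite{FM} needs finite generation and, separately, Beilinson's conjecture. The difficulty is already visible on ranks. The \'etale cohomology of $Y$ contains Galois cohomology groups $H^2$ whose vanishing is a conjecture of Jannsen \cite{Jannsen}, and there is no Frobenius to provide a weight argument. For number rings this vanishing is Soul\'e's theorem \cite{Soule}, which rests on Borel's analytic computation \cite{Borel}. Vanishing for all but finitely many Tate twists is the weak Leopoldt conjecture (see \cite{Greenberg} and \cite{PR}, Appendix B). It underlies the Iwasawa theory of motives, and it has been proved for modular forms by means of an Euler system \cite{Kato}. The aim of this paper is to show that, for every variety, it is a consequence of finite generation alone.

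In the third section we attach a generic rank to each $\ell$-adic Galois representation. The weak Leopoldt conjecture says that these ranks vanish. In the fourth section we show that the generic rank can always be made zero by twisting with suitable Dirichlet characters of prime conductor. Auxiliary primes are used here in the manner of Kolyvagin and of Mazur and Rubin \cite{MR}, and the pairing that we compute is a form of the refined height of Mazur and Tate \cite{MT}.

The fifth section contains the main idea. A Dirichlet character of prime conductor $q$ is a $q$-adic limit of Tate twists, so twisting by it only permutes the $q$-adic generic ranks. If the ranks do not depend on the prime, this is incompatible with the result of the fourth section unless they all vanish (Theorem \ref{independence}).

In the sixth section we apply this to arithmetic schemes. We prove that the weak Leopoldt conjecture is \emph{equivalent} to independence of $\ell$ in large twists (Theorem \ref{equivalence}). Hence any finitely generated Weil-\'etale cohomology, however it is constructed, implies the weak Leopoldt conjecture for every smooth variety over every number field at every prime. It also implies Jannsen's conjecture in large twists and, granting the functional equation, formula (\ref{order}) for $Y\times\A^n$ with $n$ large and $Y_\Q$ smooth and projective (Theorem \ref{main}). The last section treats $K$-theory. We show that Bass's conjecture \cite{Bass} implies
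$$\rank K_m(Y)=\sum_{2n-j-1=m}\dim H^j(Y(\C),\Q(n-1))^+$$
for $Y$ smooth and projective over $\Z[1/2N]$ and all large $m$ (Theorem \ref{bass}). This is the extension of Borel's formula predicted by Beilinson. No regulator, automorphic form or conjecture on algebraic cycles enters the proofs.

We do not prove finite generation itself. The method leaves an unspecified finite set of exceptional twists, which might contain $s=0$; at that point we obtain the ranks only up to a bounded error in cyclotomic towers. Leading coefficients are not considered.

\section{Notation}

\subsection{Representations.}
Let $\ell$ be a prime, possibly $2$. An \emph{$\ell$-adic representation} is a continuous representation $V$ of $G_\Q$ on a finite-dimensional $\Q_\ell$-vector space, unramified at almost all primes. A finite set of primes $S$ is \emph{admissible} for $V$ if it contains $2$, $\ell$ and the ramified primes. We denote by $G_S$ the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. Cohomology is computed with continuous cochains, and $h^i_S(V):=\dim H^i(G_S,V)$. We write $V^*$ for the linear dual and $V^{\pm}$ for the eigenspaces of complex conjugation.

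For an abelian number field $L$, let $P_L:=\Q_\ell[\Gal(L/\Q)]$. If $L'\subset L$, let $I_{L/L'}$ be the complement of $P_{L'}$ in $P_L$. The prime $\ell$ will be clear from the context.

\subsection{Galois cohomology.}
We use the following standard facts (see \cite{Milne}, I.4, I.5, II.1 and II.2, and \cite{NSW}, Chapter VIII). They pass from finite to $\ell$-adic coefficients because the cohomology groups of finite modules are finite. Here $M$ is a continuous $G_S$-module, finitely generated over $\Z_\ell$.

\begin{enumerate}
\item[(G1)] The groups $H^i(G_S,M)$ are finitely generated over $\Z_\ell$. For $i\geq3$ they are killed by $2$, and they vanish if $M$ is induced from $\Q(\sqrt{-1})$.
\item[(G2)] One has $h^1_S(V)=h^0_S(V)+h^2_S(V)+\dim V^-$.
\item[(G3)] Let $W=V^*(1)$. If $H^0(\Q_v,W)=0$ for all $v\in S$, then $H^2(G_S,V)$ is dual to
$$\Sh(W):=\ker\Big(H^1(G_S,W)\longrightarrow\bigoplus_{v\in S}H^1(\Q_v,W)\Big).$$
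\item[(G4)] Let $q\notin S$. If $\mathrm{Frob}_q-1$ is bijective on $M(-1)$, then $H^i(G_S,M)\simeq H^i(G_{S\cup\{q\}},M)$ for all $i$. The same holds with $V$ in place of $M$.
\item[(G5)] The local invariants of a class in $H^2(G_S,\mu_{\ell^k})$ at the places of $S\cup\{\infty\}$ have sum zero. The map $H^2(G_S,\Q_\ell(1))\rightarrow\bigoplus_{v\in S}H^2(\Q_v,\Q_\ell(1))$ is injective.
\end{enumerate}

\section{The generic rank}

Let $\Q_\infty=\bigcup\Q_{(r)}$ be the cyclotomic $\Z_\ell$-extension of $\Q$, with $[\Q_{(r)}:\Q]=\ell^r$. Let $\Gamma$ be its Galois group and let $\Lambda=\Z_\ell[[\Gamma]]$. The cyclotomic character factors as $\kappa=\omega\langle\kappa\rangle$. Here $\langle\kappa\rangle$ is a character of $\Gamma$ of infinite order, and $\omega$ has order $w_\ell$, where $w_\ell=\ell-1$ for $\ell$ odd and $w_2=2$.

\begin{defn}
Let $V$ be an $\ell$-adic representation, $T$ a stable lattice and $S$ an admissible set. The \emph{generic rank} $\rho(V)$ is the rank of the finitely generated $\Lambda$-module
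$$\mathbf{H}^2(T):=H^2(G_S,T\otimes\Lambda)=\varprojlim_r H^2(G_S,T\otimes\Z_\ell[\Gal(\Q_{(r)}/\Q)]).$$
We say that $V$ satisfies the \emph{weak Leopoldt conjecture} if $\rho(V\otimes\omega^j)=0$ for all $j$.
\end{defn}

Thus the conjecture says that the second Iwasawa cohomology module of $T$ over $\Q(\mu_{\ell^\infty})$ is torsion (see \cite{PR}, 1.3).

\begin{lem}\label{generic}
The generic rank is additive on direct sums and independent of $T$ and $S$. Moreover:
\begin{enumerate}
\item one has $\rho(V(n))=\rho(V\otimes\omega^n)$, so that $n\mapsto\rho(V(n))$ has period dividing $w_\ell$;
\item one has $h^2_S(V(n))\geq\rho(V(n))$ for all $n\in\Z$, with equality for all but finitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Additivity and independence of $T$ are clear. Twisting $T$ by a character of $\Gamma$ changes $\mathbf{H}^2(T)$ by an automorphism of $\Lambda$, which gives (1).

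Let $\gamma$ generate $\Gamma$ and let $\eta:\Gamma\rightarrow\Z_\ell^\times$ be a character. Multiplication by $\gamma-\eta(\gamma)$ is injective on $T\otimes\Lambda$, with cokernel $T\otimes\eta$. By (G1) we obtain
$$H^2(G_S,V\otimes\eta)\simeq\mathbf{H}^2(T)\otimes_{\Lambda,\eta}\Q_\ell.$$
Since $\Lambda[1/\ell]$ is a principal ideal domain, this space has dimension at least $\rho(V)$, with equality for all but finitely many $\eta$. Applying this to the representations $V\otimes\omega^j$ and the characters $\langle\kappa\rangle^n$ gives (2).

Finally let $q\notin S$. For all but finitely many $n$, the map $\mathrm{Frob}_q-1$ is bijective on $V(n-1)$. Independence of $S$ then follows from (G4), (1) and (2).
\end{proof}

\section{Twisting by characters of prime conductor}

\subsection{The setting.}
Let $V$ be a semisimple $\ell$-adic representation with a stable lattice $T$, and let $S$ be admissible. Set $W=V^*(1)$ and $U=\Hom(T,\Z_\ell(1))$, and denote by $\langle\ ,\ \rangle:W\times V\rightarrow\Q_\ell(1)$ the natural pairing. We fix a basis of $\Z_\ell(1)$. Let $K_\infty$ be the field generated by $\mu_{\ell^\infty}$ and by all $\ell$-power roots of the primes in $S$. We make four assumptions.

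\begin{enumerate}
\item[(a)] The lattice $T$ is induced from $\Q(\sqrt{-1})$.
\item[(b)] There is an element $g_0\in G_S$ which fixes $K_\infty$, whose action on $T$ commutes with $G_S$, and such that $g_0-1$ is bijective on $T$.
\item[(c)] One has $H^0(\Q_v,W)=0$ for all $v\in S$.
\item[(d)] The representations $V$ and $W$ have no irreducible constituent in common.
\end{enumerate}

\begin{prop}\label{kill}
Under these assumptions there are a prime $q\notin S$ and a non-trivial even Dirichlet character $\chi$, of conductor $q$ and $\ell$-power order, such that
$$H^2(G_{S\cup\{q\}},V\otimes\chi)=0.$$
\end{prop}

The proof occupies the next three subsections. We set $e:=h^2_S(V)$, which is the dimension of $\Sh(W)$ by (c) and (G3).

\subsection{The commutator pairing.}
Let $N$ be the kernel of the action of $G_S$ on $V\oplus\Q_\ell(1)$. The image of $g_0$ in $G_S/N$ is central, and $g_0-1$ is bijective on $V$ and on $W$. A central element acts trivially on cohomology (Sah's lemma), so $H^1(G_S/N,V)=H^1(G_S/N,W)=0$. Therefore a class in $H^1(G_S,V)$ or in $H^1(G_S,W)$ is determined by its restriction to $N$, which is a $G_S$-equivariant homomorphism. For $g,g'\in N$ we define a bilinear form on $\Sh(W)\times H^1(G_S,V)$ by
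$$\beta_{g,g'}(c,x):=\langle c(g),x(g')\rangle-\langle c(g'),x(g)\rangle.$$

\begin{lem}\label{nondegenerate}
Some $\Z$-linear combination of the forms $\beta_{g,g'}$ has trivial left kernel.
\end{lem}

\begin{proof}
Let $\mathcal{B}$ be the $\Q_\ell$-span of these forms. Their $\Z$-span is Zariski dense in $\mathcal{B}$, and having trivial left kernel is an open condition. So it is enough to find such a form in $\mathcal{B}$. If we write $V$ as a sum of irreducible representations, all forms in $\mathcal{B}$ are block diagonal, and each block imposes an open condition on $\mathcal{B}$. It suffices to show that each of these conditions is non-empty. We may therefore assume that $V$ is irreducible, keeping the same group $N$.

The division algebra $D=\End_{G_S}(V)$ acts on the left on $V$ and on $H^1:=H^1(G_S,V)$. By transposition it acts on the right on $W$ and on $\Sh(W)$. Evaluation defines an equivariant homomorphism
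$$N\longrightarrow\Hom_D(\Sh(W),W)\oplus\Hom_D(H^1,V).$$
The $\Q_\ell$-span of its image is a subrepresentation. By (d) it is the direct sum $A\oplus B$ of its projections to the two summands.

Suppose that $B\neq\Hom_D(H^1,V)$. Then $B$ is killed by a non-zero equivariant map $\Hom_D(H^1,V)\rightarrow V$. Such a map is evaluation at some $x\neq0$, and this $x$ would vanish on $N$, which is impossible. Hence $B=\Hom_D(H^1,V)$, and similarly $A=\Hom_D(\Sh(W),W)$. By bilinearity, $\mathcal{B}$ contains the form $(c,x)\mapsto\langle a(c),b(x)\rangle$ for all $a\in A$ and $b\in B$.

By (G2) and (G3) we have $\dim H^1\geq\dim\Sh(W)$. Choose a $D$-basis $c_1,\dots,c_s$ of $\Sh(W)$ and $D$-independent elements $x_1,\dots,x_s$ of $H^1$. Choose $w\in W$ and $v\in V$ with $\langle w,v\rangle\neq0$, and then $a_i\in A$ and $b_i\in B$ with $a_i(c_j)=\delta_{ij}w$ and $b_i(x_j)=\delta_{ij}v$. Consider the form $\sum_i\langle a_i(c),b_i(x)\rangle$. If $c=\sum c_id_i$ with $d_j\neq0$, its value at $(c,d_j^{-1}x_j)$ is $\langle w,v\rangle\neq0$. So it has trivial left kernel.
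\end{proof}

\begin{lem}\label{cochains}
There are cocycles $c_1,\dots,c_e:G_S\rightarrow U$ and $x_1,\dots,x_e:G_S\rightarrow T$, continuous cochains $z_{ij}:G_S\rightarrow\Z_\ell(1)$, and an element $g\in G_S$ with the following properties.
\begin{enumerate}
\item One has $dz_{ij}=-c_i\cup x_j$.
\item At each place of $S\cup\{\infty\}$, the cocycle $c_i$ is the coboundary of an element of $U$.
\item The element $g$ fixes $K_\infty$ and acts on $T$ as $g_0$ does.
\item One has $c_i(g)=0$, $x_j(g)=0$ and $\det(z_{ij}(g))\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta$ be a form given by Lemma \ref{nondegenerate}. Choose a $\Q_\ell$-basis $c_1,\dots,c_e$ of $\Sh(W)$ and classes $x_1,\dots,x_e$ in $H^1(G_S,V)$ with $\det(\beta(c_i,x_j))\neq0$. Since $g_0-1$ is bijective on $V$ and on $W$, we can represent these classes by cocycles vanishing at $g_0$.

The class of $c_i\cup x_j$ in $H^2(G_S,\Q_\ell(1))$ is trivial at each prime of $S$, hence zero by (G5). This gives cochains $z_{ij}$ satisfying (1). Multiplying $c_i$, $x_j$ and $z_{ij}$ by $\ell^a$, $\ell^a$ and $\ell^{2a}$ with $a$ large makes them integral and ensures (2).

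Equation (1) reads
$$z_{ij}(\sigma\tau)=z_{ij}(\sigma)+\kappa(\sigma)z_{ij}(\tau)+\langle c_i(\sigma),\sigma x_j(\tau)\rangle.$$
The cocycles $c_i$ and $x_j$ vanish on the commutator subgroup $[N,N]$, so $z_{ij}$ is additive there. The same equation gives $z_{ij}([\sigma,\tau])=\beta_{\sigma,\tau}(c_i,x_j)$ for $\sigma,\tau\in N$. Hence there is $h\in[N,N]$ with $z_{ij}(h)=\beta(c_i,x_j)$ for all $i,j$. This element fixes $K_\infty$, because $N$ fixes $\mu_{\ell^\infty}$ and $K_\infty/\Q(\mu_{\ell^\infty})$ is abelian.

For $r\in\Z$, the element $g=g_0h^r$ satisfies (3) and $c_i(g)=0=x_j(g)$. Moreover $z_{ij}(g)=z_{ij}(g_0)+r\beta(c_i,x_j)$. The determinant of this matrix is a non-zero polynomial in $r$, so a suitable $r$ gives (4).
\end{proof}

Let $\delta$ be the $\ell$-adic valuation of $\det(z_{ij}(g))$, with $\delta=0$ if $e=0$.

\subsection{The auxiliary prime.}
Let $k\geq1$. By Chebotarev's theorem, Frobenius elements are dense in $G_S$. So we can choose a prime $q\notin S$ and a Frobenius element $\varphi$ at a place above $q$ such that:
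\begin{itemize}
\item $\varphi$ fixes $\mu_{2\ell^k}$ and the $\ell^k$-th roots of the primes in $S$;
\item $\varphi$ acts on $T/\ell^k$ as $g$ does;
\item $c_i$, $x_j$ and $z_{ij}$ take the same values modulo $\ell^k$ at $\varphi$ and at $g$.
\end{itemize}
Then $q\equiv1 \pmod{2\ell^k}$, and every prime of $S$ is an $\ell^k$-th power modulo $q$. Hence the subfield $E$ of $\Q(\mu_q)$ of degree $\ell^k$ is real, and all primes of $S$ split completely in it. Put $\Sigma=S\cup\{q\}$, and let $\alpha:G_\Sigma\rightarrow\Z/\ell^k$ be a surjection whose kernel fixes $E$.

\begin{lem}\label{reciprocity}
The kernel of the map
$$(\Z/\ell^k)^e\longrightarrow H^2(G_\Sigma,T/\ell^k),\qquad(u_j)\longmapsto\Big(\sum_ju_jx_j\Big)\cup\alpha,$$
has order at most $\ell^\delta$.
\end{lem}

\begin{proof}
All cochains are taken modulo $\ell^k$. Let $(u_j)$ be in the kernel. Put $x=\sum_ju_jx_j$ and $z_i=\sum_ju_jz_{ij}$, and write $x\cup\alpha=dy$. Both $z_i\cup\alpha$ and $c_i\cup y$ have coboundary $-c_i\cup x\cup\alpha$. Therefore
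$$b_i:=z_i\cup\alpha-c_i\cup y$$
is a $2$-cocycle of $G_\Sigma$ with values in $\mu_{\ell^k}$.

On a decomposition group at a place of $S\cup\{\infty\}$, the homomorphism $\alpha$ vanishes. So $y$ is a cocycle there. Since $c_i$ is a coboundary there, so is $b_i$. By (G5), the class of $b_i$ is then trivial at $q$ as well.

On the decomposition group at the chosen place above $q$, the cochains $c_i$ and $z_i$ factor through the procyclic group generated by $\varphi$. The cocycle $c_i$ vanishes at $\varphi$, hence identically. Thus $z_i$ restricts to an unramified homomorphism with values in $\mu_{\ell^k}$, and $b_i$ restricts to $z_i\cup\alpha$.

The unramified classes in $H^1(\Q_q,\mu_{\ell^k})$ are the Kummer classes of units. As $E/\Q$ is totally ramified at $q$, local class field theory shows that cup product with $\alpha$ is injective on them. Hence $z_i(\varphi)=0$, that is,
$$\sum_jz_{ij}(g)\,u_j\equiv0\pmod{\ell^k}\qquad(1\leq i\leq e).$$
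This system has at most $\ell^\delta$ solutions.
\end{proof}

\subsection{Proof of Proposition \ref{kill}.}
Let $r$ be the minimal number of generators of the $\Z_\ell$-module $H^2(G_S,T)$, and let $\ell^\tau$ be the order of its torsion subgroup. The numbers $r$, $\tau$ and $\delta$ do not depend on $k$. We take $k>r(\tau+\delta)$ and choose $q$ as above.

Let $R=\Z_\ell[t]/((1+t)^{\ell^k}-1)$, and let $\sigma\in G_\Sigma$ act on every $R$-module as $(1+t)^{\alpha(\sigma)}$. Put $H=H^2(G_\Sigma,T\otimes R)$. By (a) and (G1), the functor $M\mapsto H^2(G_\Sigma,T\otimes_{\Z_\ell}M)$ is right exact on finitely generated $R$-modules. It is therefore isomorphic to $M\mapsto H\otimes_RM$.

On $T(-1)/\ell$ the element $\varphi$ acts as $g_0$ does, so $\varphi-1$ is bijective on $T(-1)$. By (G4),
$$H/tH=H^2(G_\Sigma,T)=H^2(G_S,T).$$
Since $R$ is local, $H$ is generated by $r$ elements. Moreover the group $H^2(G_\Sigma,T/\ell^k)=H^2(G_S,T)/\ell^k$ has order at most $\ell^{ek+\tau}$.

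We have $tR/t^2R\simeq\Z/\ell^k$. The connecting map of the exact sequence
$$0\longrightarrow T/\ell^k\longrightarrow T\otimes R/t^2R\longrightarrow T\longrightarrow0$$
is cup product with $\alpha$, up to sign. We obtain
$$tH/t^2H\simeq\mathrm{coker}\Big(H^1(G_\Sigma,T)\xrightarrow{\ \cup\,\alpha\ }H^2(G_\Sigma,T/\ell^k)\Big).$$
By Lemma \ref{reciprocity}, the image of this map has order at least $\ell^{ek-\delta}$. So $tH/t^2H$ has order at most $\ell^{\tau+\delta}$, and
$$\ell^{\tau+\delta}\cdot tH\subset t\cdot tH.$$
Apply the determinant trick to $r$ generators of $tH$. It gives a polynomial $P\in\Z_\ell[t]$ which kills $tH$ and satisfies $P(0)=\ell^{r(\tau+\delta)}$.

The monic polynomial $((1+t)^{\ell^k}-1)/t$ has constant term $\ell^k$. It does not divide $P$, because $k>r(\tau+\delta)$. Its roots are simple, so there is an $\ell^k$-th root of unity $\zeta\neq1$ with $P(\zeta-1)\neq0$. As $tP$ kills $H$, the specialization of $H[1/\ell]$ at $t=\zeta-1$ is zero. This specialization is $H^2(G_\Sigma,V\otimes\chi)$ for $\chi=\zeta^\alpha$.\qed

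\subsection{Arbitrary representations.}
The assumptions (a)--(d) can be arranged by a first twist.

\begin{prop}\label{twist}
Let $V$ be any $\ell$-adic representation. There are distinct odd primes $p$ and $q$, and real fields $\Q\subsetneq M\subset\Q(\mu_p)$ and $L'\subsetneq L\subset\Q(\mu_q)$, such that
$$\rho(V\otimes I_{M/\Q}\otimes I_{L/L'})=0.$$
\end{prop}

\begin{proof}
Let $S_0$ be admissible for $V$. Choose a prime $m\neq\ell$ and a prime $p\notin S_0$ with $p\equiv1\pmod{2m}$. The subfield $M$ of $\Q(\mu_p)$ of degree $m$ is real. Put $S=S_0\cup\{p\}$. Let $T_0$ be a stable lattice in the semisimplification $V^{ss}$. For $n\in\Z$, consider
$$T_1:=T_0(n)\otimes\Z_\ell[\Gal(\Q(\sqrt{-1})/\Q)]\otimes\Z_\ell[u]/(1+u+\dots+u^{m-1}),$$
where a generator of $\Gal(M/\Q)$ acts on the last factor as $u$. The representation
$$V_1=T_1\otimes\Q_\ell=V^{ss}(n)\otimes P_{\Q(\sqrt{-1})}\otimes I_{M/\Q}$$
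is semisimple, since it is so on an open normal subgroup. Condition (a) is clear.

An inertia group at $p$ acts trivially on the first two factors of $T_1$ and surjects onto $\Gal(M/\Q)$. It fixes $\mu_{\ell^\infty}$, so its image in $\Gal(K_\infty/\Q)$ is a pro-$\ell$ group. Take $g_0$ in a pro-$m$ Sylow subgroup of this inertia group, mapping to the chosen generator of $\Gal(M/\Q)$. Then $g_0$ fixes $K_\infty$ and acts on $T_1$ as $u$. Since $m\in\Z_\ell^\times$, the element $u-1$ is invertible. This gives (b).

The powers of $\kappa$ are pairwise distinct on every decomposition group at a prime. So (c) fails for only finitely many $n$. The same is true of (d), as one sees by comparing the determinants of the constituents of $V_1$ and of $V_1^*(1)$. We choose $n\equiv0\pmod{w_\ell}$ outside these finite sets.

Proposition \ref{kill} now provides $q$ and $\chi$. Let $L$ be the field cut out by $\chi$, and let $L'$ be its subfield of index $\ell$. Cyclotomic polynomials of $\ell$-power level are irreducible over $\Q_\ell$. So $\chi$, regarded as a representation over $\Q_\ell$, is $I_{L/L'}$. Passing to a direct summand, we find
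$$h^2_{S\cup\{q\}}(V^{ss}(n)\otimes I_{M/\Q}\otimes I_{L/L'})=0.$$
By d\'evissage the same holds with $V$ in place of $V^{ss}$. The result follows from Lemma \ref{generic}.
\end{proof}

\section{Independence of $\ell$}

\begin{thm}\label{independence}
For each prime $\ell$, let $V_\ell$ be an $\ell$-adic representation. The following conditions are equivalent.
\begin{enumerate}
\item For every real abelian field $F$ and all primes $\ell$ and $\ell'$, one has
$$h^2_S(V_\ell(n)\otimes P_F)=h^2_{S'}(V_{\ell'}(n)\otimes P_F)$$
for all large $n$, for some (equivalently, any) choice of admissible sets $S$ and $S'$.
\item For every real abelian field $F$ and every prime $\ell$, the representation $V_\ell\otimes P_F$ satisfies the weak Leopoldt conjecture.
\end{enumerate}
\end{thm}

No other relation between the representations $V_\ell$ is assumed.

\begin{proof}
By Lemma \ref{generic}, condition (1) says that $\rho(V_\ell(n)\otimes P_F)$ is independent of $\ell$ for every $n\in\Z$. Condition (2) says that these numbers are zero. So (2) implies (1).

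Assume (1), and write $\rho(F,n)$ for the common value. Computing it with $\ell=2$ shows that it depends only on $F$ and on the parity of $n$.

Let $q$ be an odd prime and let $L\subset\Q(\mu_q)$ be a real field with $L\cap F=\Q$. We compute $\rho(FL,n)$ with $q$-adic coefficients. Over $\Q_q$, the representation $P_L$ is the sum of $[L:\Q]$ powers $\omega^j$ of the Teichm\"uller character. The exponents $j$ are even, because $L$ is real. Since $P_{FL}=P_F\otimes P_L$, Lemma \ref{generic}(1) gives
\begin{equation}\label{multiplicative}
\rho(FL,n)=\sum_j\rho(V_q(n+j)\otimes P_F)=[L:\Q]\,\rho(F,n).
\end{equation}

Now fix $n$ and a prime $\ell$, and apply Proposition \ref{twist} to $V_\ell(n)$. In the representation ring,
$$I_{M/\Q}\otimes I_{L/L'}=P_{ML}-P_{ML'}-P_L+P_{L'}.$$
Using (\ref{multiplicative}) at $p$ and at $q$, we obtain
$$0=\rho(V_\ell(n)\otimes I_{M/\Q}\otimes I_{L/L'})=([M:\Q]-1)\,([L:\Q]-[L':\Q])\,\rho(\Q,n).$$
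Hence $\rho(\Q,n)=0$.

For real abelian fields $F$ and $F'$, the representation $P_F\otimes P_{F'}$ is a sum of $[F\cap F':\Q]$ copies of $P_{FF'}$. So the family $(V_\ell\otimes P_F)_\ell$ also satisfies (1). Applying the above to this family gives $\rho(F,n)=0$.
\end{proof}

\section{The Weil-\'etale cohomology of arithmetic schemes}

\subsection{Cohomology with compact support.}
Let $f:Y\rightarrow\Spec\Z$ be separated and of finite type, with generic fiber $X$. As in \cite{Morin}, supports are also compact at infinity. That is, $R\Gamma_c(Y,\Z/\ell^k)$ is the fiber of
$$R\Gamma(\Spec\Z,Rf_!\Z/\ell^k)\longrightarrow R\Gamma(\Spec\R,Rf_!\Z/\ell^k).$$
Its cohomology groups are finite. Passing to the limit and inverting $\ell$ gives spaces $H^i_c(Y,\Q_\ell)$, whose dimensions we denote by $b^i_\ell(Y)$. We set
$$V^j_\ell:=H^j_c(X_{\bar{\Q}},\Q_\ell)^*,\qquad d_j(Y,n):=\dim_\Q H^j_c(X(\C),\Q(-n))^+,$$
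where complex conjugation acts on both the space and the coefficients. A finite set $S$ containing $2$ and $\ell$ is called \emph{good} if the sheaves $R^jf_!\Q_\ell$ are lisse on $\Spec\Z[1/S]$. Good sets exist, and they are admissible for all $V^j_\ell$. For a number field $F$ we write $Y_F:=Y\times\Spec\mathcal{O}_F$.

\begin{prop}\label{betti}
Let $S$ be good. Suppose that $n\geq1$, or that $n=0$ and the primes of $S$ are invertible on $Y$. Then
$$\sum_ib^i_\ell(Y\times\A^n)\,t^i=t^{2n+1}(1+t)\sum_j\Big(d_j(Y,n)+h^2_S\big(V^j_\ell(n+1)\big)\Big)t^j.$$
\end{prop}

\begin{proof}
For $p\neq\ell$, the eigenvalues of geometric Frobenius on $H^j_c(Y_{\bar{\F}_p},\Q_\ell)$ are algebraic integers (\cite{SGA7}, XXI, 5.2.2). So for $n\geq1$ the eigenvalue $1$ does not occur on $H^j_c(Y_{\bar{\F}_p},\Q_\ell(-n))$. Hence the fiber of $Y\times\A^n$ at $p$ has no $\Q_\ell$-cohomology with compact support. The same holds at $p=\ell$, since $R\Gamma_c(\A^n_{\bar{\F}_\ell},\Z/\ell)=0$ for $n\geq1$. In all cases we may thus replace $Y$ by $Y[1/S]$. We get a spectral sequence
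$$E_2^{a,j}=H^a_c(\Spec\Z[1/S],W^j)\Longrightarrow H_c^{a+j+2n}(Y\times\A^n,\Q_\ell),\qquad W^j=H^j_c(X_{\bar{\Q}},\Q_\ell(-n)).$$

Let $\iota:\Spec\Z[1/S]\rightarrow\Spec\Z$ be the inclusion. By Artin--Verdier duality (\cite{Milne}, II.3), the space $H^a(\Spec\Z,\iota_!W^j)$ is dual to $H^{3-a}(G_S,V^j_\ell(n+1))$. Put $e=h^2_S(V^j_\ell(n+1))$ and $d=d_j(Y,n)$, so that
$$d=\dim(W^j)^+=\dim V^j_\ell(n+1)^-.$$
Integrality at a prime outside $S$ gives $h^0_S(V^j_\ell(n+1))=0$. By (G1) and (G2), the spaces $H^a(\Spec\Z,\iota_!W^j)$ have dimension $e$ for $a=1$, dimension $d+e$ for $a=2$, and vanish otherwise.

The cohomology of $\Spec\R$ is $(W^j)^+$ in degree zero. Taking the fiber, we find that $E_2^{a,j}$ has dimension $d+e$ for $a=1,2$ and vanishes otherwise. The spectral sequence therefore degenerates, and the formula follows.
\end{proof}

\begin{thm}\label{equivalence}
Let $Y$ be separated and of finite type over $\Z$. The following conditions are equivalent, where $F$ runs over the real abelian fields.
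\begin{enumerate}
\item For every $F$ and all primes $\ell$ and $\ell'$, one has $b^i_\ell(Y_F\times\A^n)=b^i_{\ell'}(Y_F\times\A^n)$ for all $i$ and all large $n$.
\item For every $F$, $\ell$ and $j$, the representation $V^j_\ell\otimes P_F$ satisfies the weak Leopoldt conjecture.
\item For every $F$ and $\ell$, one has $b^i_\ell(Y_F\times\A^n)=d_{i-2n-1}(Y_F,n)+d_{i-2n-2}(Y_F,n)$ for all $i$ and all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $Y$ by $Y_F$ replaces $V^j_\ell$ by $V^j_\ell\otimes P_F$. The numbers $d_j(Y_F,n)$ do not involve $\ell$. By Proposition \ref{betti}, condition (1) therefore says that each family $(V^j_\ell)_\ell$ satisfies condition (1) of Theorem \ref{independence}. So (1) implies (2). By Lemma \ref{generic} and Proposition \ref{betti}, (2) implies (3). Clearly (3) implies (1).
\end{proof}

\subsection{Consequences of finite generation.}
We use only the following part of Lichtenbaum's conjecture.

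\begin{defn}
We say that $Y$ \emph{has a finitely generated Weil-\'etale cohomology} if there are finitely generated abelian groups $H^i_{Wc}(Y,\Z)$ with $H^i_{Wc}(Y,\Z)\otimes\Q_\ell\simeq H^i_c(Y,\Q_\ell)$ for all $i$ and $\ell$.
\end{defn}

This holds as soon as a complex with finitely generated cohomology has the complexes $R\Gamma_c(Y,\Z/\ell^k)$ as its reductions modulo $\ell^k$, compatibly in $k$. Such a comparison with \'etale cohomology is built into the complexes of \cite{Morin2} and \cite{FM}, up to $2$-torsion at the real places.

\begin{thm}\label{main}
Let $Y$ be separated and of finite type over $\Z$, with generic fiber $X$. Assume that $Y_F\times\A^n$ has a finitely generated Weil-\'etale cohomology for every real abelian field $F$ and every $n\geq0$.
\begin{enumerate}
\item The representations $V^j_\ell$ satisfy the weak Leopoldt conjecture for all $j$ and $\ell$. If $X$ is smooth, so do the representations $H^i(X_{\bar{\Q}},\Q_\ell)$.
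\item There is an integer $n_0$ such that $H^2(G_S,V^j_\ell(n+1))=0$ for all $n\geq n_0$, all $j$ and $\ell$, and all good $S$. For these $n$,
$$\rank H^i_{Wc}(Y\times\A^n,\Z)=d_{i-2n-1}(Y,n)+d_{i-2n-2}(Y,n).$$
\item Suppose that $X$ is smooth and projective, and that the functions $L(H^j(X),s)$ have the meromorphic continuation and functional equation predicted in \cite{Serre}. Then formula \emph{(\ref{order})} holds for $Y\times\A^n$ for all but finitely many $n\geq0$.
\item Along the cyclotomic $\Z_\ell$-extension of $\Q$ one has, as $r\rightarrow\infty$,
$$\rank H^i_{Wc}(Y_{\Q_{(r)}},\Z)=\ell^r\big(d_{i-1}(Y,0)+d_{i-2}(Y,0)\big)+O(1).$$
\end{enumerate}
\end{thm}

\begin{proof}
The Betti numbers $b^i_\ell(Y_F\times\A^n)$ are the ranks of the Weil-\'etale groups, so they do not depend on $\ell$. Theorem \ref{equivalence} gives the first assertion of (1). If $X$ is smooth of pure dimension $d$, then $V^j_\ell\simeq H^{2d-j}(X_{\bar{\Q}},\Q_\ell(d))$ by Poincar\'e duality. The weak Leopoldt conjecture is stable under Tate twists and direct summands. Treating each connected component of $X$ gives the second assertion.

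By (1) and Lemma \ref{generic}, for one prime $\ell$ and one good set $S$ the numbers $h^2_S(V^j_\ell(n+1))$ vanish from some $n_0\geq1$ on. By Proposition \ref{betti}, for $n\geq1$ these numbers depend neither on $\ell$ nor on $S$. This proves (2).

For $n\geq n_0$, the right-hand side of (\ref{order}) for $Y\times\A^n$ is $\sum_j(-1)^jd_j(Y,n)$, by (2). The left-hand side is $\ord_{s=-n}\zeta_Y(s)$. Now $\zeta_Y(s)$ differs from $\prod_jL(H^j(X),s)^{(-1)^j}$ by finitely many rational functions of $p^{-s}$, and these have finitely many real zeros and poles. For $n$ large, the Euler product of $L(H^j(X),s)$ converges at $j+1+n$. The functional equation then shows that $\ord_{s=-n}L(H^j(X),s)$ is the order of the pole of the archimedean factor. With the factors of \cite{Serre}, this order is $d_j(Y,n)$. This proves (3).

Let $S$ be good for $Y$. It is then good for every $Y_{\Q_{(r)}}$. The primes of $S$ are finitely decomposed in $\Q_\infty$. So the fibers of $Y_{\Q_{(r)}}$ over $S$ have cohomology of bounded dimension, and we may invert $S$ at the cost of a bounded error in the $\ell$-adic Betti numbers. As in Lemma \ref{generic}, the space $H^2(G_S,V^j_\ell(1)\otimes P_{\Q_{(r)}})$ is a quotient of $\mathbf{H}^2(T)[1/\ell]$, for $T$ a lattice in $V^j_\ell(1)$. The latter space is finite-dimensional by (1). Since $\Q_{(r)}$ is real, $d_j(Y_{\Q_{(r)}},0)=\ell^rd_j(Y,0)$. Now (4) follows from Proposition \ref{betti} with $n=0$.
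\end{proof}

\begin{rem}
A variety over a number field $K$ may be regarded as a scheme over $\Q$. By Shapiro's lemma, part (1) then gives the weak Leopoldt conjecture over $K(\mu_{\ell^\infty})$. For $X$ smooth and projective, Jannsen \cite{Jannsen} conjectures that $H^2(G_S,H^i(X_{\bar{\Q}},\Q_\ell(m)))$ vanishes for $m>i+1$. Part (2) gives this vanishing for all $m$ beyond a bound independent of $\ell$.
\end{rem}

\section{The ranks of the $K$-groups}

Bass's conjecture states that the groups $K_m(Z)$ are finitely generated for every regular scheme $Z$ of finite type over $\Z$. We combine it with the following comparison theorem. Let $Z$ be regular, separated and of finite type over $\Z[1/2\ell]$. Then for all large $m$,
\begin{equation}\label{thomason}
\pi_m\big(K(Z)^\wedge_\ell\big)\otimes\Q\simeq\bigoplus_nH^{2n-m}(Z_{et},\Q_\ell(n)).
\end{equation}
Indeed, in large degrees $K$-theory agrees with \'etale $K$-theory, by the Quillen--Lichtenbaum theorem (\cite{CM}, Theorem 1.2). The latter is computed by the descent spectral sequence of \cite{Thomason}, which degenerates rationally because of the Adams operations \cite{Soule2}. For $\ell=2$ one applies this to $Z[\sqrt{-1}]$ and takes invariants. If $K_m(Z)$ and $K_{m-1}(Z)$ are finitely generated, the left-hand side of (\ref{thomason}) is $K_m(Z)\otimes\Q_\ell$.

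\begin{thm}\label{bass}
Let $Y$ be smooth and projective over $\Z[1/2N]$. Assume Bass's conjecture for the schemes $Y_F[1/N']$, where $F$ is a real abelian field and $N'$ is a non-zero multiple of its discriminant. Then the representations $H^j(Y_{\bar{\Q}},\Q_\ell)$ satisfy the weak Leopoldt conjecture for all $j$ and $\ell$, and
$$\rank K_m(Y)=\sum_{2n-j-1=m}\dim_\Q H^j(Y(\C),\Q(n-1))^+$$
for all large $m$. In particular $\rank K_{m+4}(Y)=\rank K_m(Y)$ for all large $m$.
\end{thm}

\begin{proof}
For $m\geq0$, put
$$U_{m,\ell}:=\bigoplus_{2n-j-1=m}H^j(Y_{\bar{\Q}},\Q_\ell(n)).$$
This representation is pure of weight $-m-1$, and $U_{m+2,\ell}=U_{m,\ell}(1)$. The number $r_m:=\dim U_{m,\ell}^-$ is the right-hand side of the formula in the theorem. It does not depend on $\ell$.

Let $F$ be a real abelian field. Let $S$ be a finite set containing $\ell$, the primes dividing $2N$ and the primes ramified in $F$. Consider the Leray spectral sequence for $Y_F[1/S]$ over $\Z[1/S]$ with coefficients $\Q_\ell(n)$. In total degree less than $2n$, its column of index $0$ vanishes for reasons of weight, and only the columns of index $1$ and $2$ remain. By (\ref{thomason}) and (G2), for large $m$ we obtain
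\begin{equation}\label{krank}
\begin{aligned}
\rank K_m(Y_F[1/S])&=h^1_S(U_{m,\ell}\otimes P_F)+h^2_S(U_{m+1,\ell}\otimes P_F)\\
&=[F:\Q]\,r_m+h^2_S\big((U_{m,\ell}\oplus U_{m+1,\ell})\otimes P_F\big).
\end{aligned}
\end{equation}

Put $V_\ell=U_{0,\ell}\oplus U_{1,\ell}$. Given two primes $\ell$ and $\ell'$, choose $S$ containing both and take $m=2n$ in (\ref{krank}). This shows that the family $(V_\ell)_\ell$ satisfies condition (1) of Theorem \ref{independence}. So each $V_\ell$ satisfies the weak Leopoldt conjecture. Every $H^j(Y_{\bar{\Q}},\Q_\ell)$ is a Tate twist of a direct summand of $V_\ell$, and hence satisfies it too.

Finally take $F=\Q$ and $\ell=2$, and let $S$ be the set of primes dividing $2N$. By Lemma \ref{generic}, the last term of (\ref{krank}) vanishes for large $m$. Thus $\rank K_m(Y)=r_m$ for large $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Some problems in ``classical'' algebraic $K$-theory}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973.

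\bibitem{Borel} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 235--272.

\bibitem{Clausen} D. Clausen, \emph{Weil-Moore anima}, arXiv:2605.11950.

\bibitem{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021), 981--1076.

\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Flach} M. Flach, \emph{Cohomology of topological groups with applications to the Weil group}, Compos. Math. 144 (2008), 633--656.

\bibitem{FM} M. Flach and B. Morin, \emph{Weil-\'etale cohomology and zeta-values of proper regular arithmetic schemes}, Doc. Math. 23 (2018), 1425--1560.

\bibitem{Geisser} T. Geisser, \emph{Weil-\'etale cohomology over finite fields}, Math. Ann. 330 (2004), 665--692.

\bibitem{Greenberg} R. Greenberg, \emph{Iwasawa theory for $p$-adic representations}, Adv. Stud. Pure Math. 17 (1989), 97--137.

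\bibitem{Jannsen} U. Jannsen, \emph{On the $\ell$-adic cohomology of varieties over number fields and its Galois cohomology}, in Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989, 315--360.

\bibitem{Kahn} B. Kahn, \emph{Algebraic $K$-theory, algebraic cycles and arithmetic geometry}, in Handbook of $K$-theory, Springer, 2005, 351--428.

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem{Lichtenbaum} S. Lichtenbaum, \emph{The Weil-\'etale topology for number rings}, Ann. of Math. 170 (2009), 657--683.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. 140 (2018), 571--616.

\bibitem{MT} B. Mazur and J. Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. 54 (1987), 711--750.

\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

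\bibitem{Morin} B. Morin, \emph{On the Weil-\'etale cohomology of number fields}, Trans. Amer. Math. Soc. 363 (2011), 4877--4927.

\bibitem{Morin2} B. Morin, \emph{Zeta functions of regular arithmetic schemes at $s=0$}, Duke Math. J. 163 (2014), 1263--1336.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{PR} B. Perrin-Riou, \emph{Fonctions $L$ $p$-adiques des repr\'esentations $p$-adiques}, Ast\'erisque 229 (1995).

\bibitem{Serre} J.-P. Serre, \emph{Facteurs locaux des fonctions z\^eta des vari\'et\'es alg\'ebriques (d\'efinitions et conjectures)}, S\'eminaire Delange--Pisot--Poitou 11 (1969/70), expos\'e 19.

\bibitem{Soule} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. 55 (1979), 251--295.

\bibitem{Soule2} C. Soul\'e, \emph{Operations on \'etale $K$-theory. Applications}, in Algebraic $K$-theory, Part I, Lecture Notes in Math. 966, Springer, 1982, 271--303.

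\bibitem{Thomason} R. W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 437--552.

\end{thebibliography}

\end{document}
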